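\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate,float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PGL}{\mathrm{PGL}(6)}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Div}{Div}
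\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}

\title[Unirational moduli spaces of special cubic fourfolds]{Unirational moduli spaces of cubic fourfolds of discriminants 54 and 60}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces $\cC_{54}$ and $\cC_{60}$ of special cubic fourfolds are unirational. Ulrich sheaves supported on intersections of two cubics give distinguished pencils inside these moduli spaces. We show that the pencils cross a unirational divisor, which is birational to a moduli space of cubic fourfolds containing two Veronese surfaces that meet in three or six points.
\end{abstract}

\maketitle

\section{Introduction}

Hassett \cite{Has00} showed that the smooth complex cubic fourfolds containing a surface not homologous to a complete intersection form irreducible divisors $\cC_d$ in the moduli space, one for each discriminant $d\ge 8$ with $d\equiv 0,2 \pmod 6$. For $d=8,12,14,20$ classical descriptions show that $\cC_d$ is unirational. Nuer \cite{Nue17} extended this to all $d\le 38$ and to $d=44$. Lai \cite{Lai17} proved that $\cC_{42}$ is uniruled, and Farkas and Verra \cite{FV21} that it is unirational. In the other direction, Tanimoto and V\'arilly-Alvarado \cite{TVA19} proved that $\cC_d$ is of general type for large $d$, and that its Kodaira dimension is non-negative already for $d=86$. It remains to decide which of the divisors in between are unirational. We know of no published unirationality result for $d>44$.

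Let $h$ be the hyperplane class of a smooth cubic fourfold $X\subseteq\PP^5$. If $d$ is divisible by $6$, then $X$ lies in $\cC_d$ when $H^4(X,\ZZ)$ contains a primitive sublattice of Hodge classes
\[
K_d=\langle h^2\rangle\oplus\langle e\rangle,\qquad e^2=d/3 .
\]
We settle two cases of this kind.

\begin{theorem}\label{thm:main}
The moduli spaces $\cC_{54}$ and $\cC_{60}$ are unirational.
\end{theorem}

The usual approach is to parametrize a family of surfaces and then choose a cubic through one of them. We do this only for a divisor in $\cC_d$, and we fill the missing dimension with pencils of cubics. The general $X\in\cC_{60}$ carries a distinguished Ulrich sheaf supported on the intersection of $X$ with a second cubic, and the pencil spanned by the two cubics stays in $\cC_{60}$. As in Enriques' criterion for conic bundles, it is then enough to find a unirational divisor transverse to these pencils. For $\cC_{54}$ the analogous sheaves move in a K3 surface, and we also need a suitable rational curve on that surface.

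The divisors are parametrized by incidence varieties of cubics containing two Veronese surfaces with prescribed intersection. Fortuna, Hoff and Mezzedimi \cite{FHM20} used incidence varieties of this kind, with two curves, for lattice polarized K3 surfaces. The cubics in our incidence varieties are matched with those in our divisors through their transcendental lattices, a relation studied for cubics with one Veronese surface by Fan and Lai \cite{FL23}. Ulrich sheaves on hyperplane sections were treated as objects of the Kuznetsov component by Li, Pertusi and Zhao \cite{LPZ22}.

Inequality \eqref{eq:bound} below shows that $60$ is the largest discriminant that our sheaves can reach. It would be interesting to find other distinguished pencils for $d=74$ and $d=78$, where $\cC_d$ is related to the moduli spaces of K3 surfaces of genus $38$ and $40$.

Section \ref{sec:strategy} constructs the pencils and the incidence varieties, and reduces the theorem to a criterion. Section \ref{sec:data} gives the required examples and finishes the case $d=60$. All examples are built from planes in the Fermat cubic and can be checked by hand. Section \ref{sec:K3} treats $d=54$.

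\section{General strategy}\label{sec:strategy}

We begin with moduli of marked cubic fourfolds, for which we refer to \cite{Has00,Huy23}. The lattice $H^4(X,\ZZ)$ is unimodular of signature $(21,2)$. The orthogonal complement $H^4_\prim$ of $h^2$ is even of discriminant $3$, and it contains no Hodge class of square $2$ \cite{Voi86}. The \emph{primitive part} of a class is its projection to $H^4_\prim\otimes\QQ$.

Let $L\subseteq H^4(X_0,\ZZ)$ be a primitive lattice of Hodge classes of rank $r\le 3$ containing $h^2$, and let $T=L^\perp$. Consider the pairs formed by a smooth cubic $X\subseteq\PP^5$ and a primitive embedding of $L$ into its Hodge classes preserving $h^2$. We write $\cS_L$ for the connected component of this space through $X_0$. It is a smooth variety of dimension $56-r$, and at a very general point the lattice of Hodge classes equals $L$. Put
\[
\cF_T=\widetilde{\mathrm O}(T)\backslash\{w\in\PP(T\otimes\CC): w^2=0,\ w\cdot\overline w<0\},
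\]
where $\widetilde{\mathrm O}(T)$ is the group of isometries acting trivially on the discriminant group. By \cite[Corollaries 1.13.3 and 1.13.5]{Nik79}, $T$ is determined by its signature and discriminant form, and it contains a hyperbolic plane. In particular $\cF_T$ is irreducible. By the Torelli theorem \cite{Voi86}, the period map
\begin{equation}\label{eq:torelli}
\cS_L/\PGL\longrightarrow\cF_T
\end{equation}
is birational. All our lattices have discriminant divisible by $3$, so $-1\notin\widetilde{\mathrm O}(T)$ and $\PGL$ acts generically freely on $\cS_L$. We denote by $\widetilde\cC_d\subseteq|\cO_{\PP^5}(3)|=\PP^{55}$ the closure of the preimage of $\cC_d$, an irreducible hypersurface.

The \emph{Kuznetsov component} of $X$ is the category
\[
\cA_X=\{E\in D^b(X): H^*(X,E(-k))=0\text{ for }k=1,2,3\}.
\]
An object $E$ is \emph{simple} if $\Hom(E,E)=\CC$ and $\Ext^{<0}(E,E)=0$. We write $e(E)$ for the primitive part of $\ch_2(E)$, which is also the primitive part of the integral class $-c_2(E)$. We use three known facts.

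\begin{enumerate}[(A)]
\item The Serre functor of $\cA_X$ is the shift by $2$ \cite{Kuz10}. The topological K-group of $\cA_X$, with the pairing $-\chi$, is an even unimodular lattice with a Hodge structure, the \emph{Mukai lattice}. It contains a monodromy invariant lattice $A_2$ of Hodge classes, whose orthogonal complement is $H^4_\prim(-1)$ \cite[Section 2]{AT14}. The class $v(E)$ of an object projects to $e(E)$.

\item In a family of cubics over a smooth base, the relative moduli space of simple objects of $\cA_X$ whose class remains a Hodge class is smooth over the base \cite[Theorem 1.4]{Per22}; see also \cite[Section 31]{BLM21}.

\item Let $\Omega$ generate $H^{3,1}(X)$, and let $\cE$ be a local universal object on the moduli space of simple objects. Up to a universal nonzero constant, the $2$-form $\int_X\Omega\wedge\ch_3(\cE)$ is the Yoneda product on $\Ext^1(E,E)$, followed by the semiregularity map $\Ext^2(E,E)\to H^3(X,\Omega^1_X)$ and the pairing with $\Omega$ \cite{KM09}.
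\end{enumerate}

The form in (C) is nondegenerate whenever $e(E)\neq0$. Indeed, the semiregularity map sends the obstruction to deforming $E$ with $X$ to the obstruction for $\ch_2(E)$ to remain a Hodge class \cite[Section 4]{BF03}. It is therefore nonzero on the line $\Ext^2(E,E)$, and the Yoneda product is perfect by (A).

\subsection{The construction}\label{sub:construction}

We work with the lattices
\[
L_{54}=\begin{pmatrix}3&0&1\\0&18&-3\\1&-3&3\end{pmatrix},\qquad
L_{60}=\begin{pmatrix}3&0&0\\0&20&6\\0&6&4\end{pmatrix},\qquad
N_j=\begin{pmatrix}3&4&4\\4&12&j\\4&j&12\end{pmatrix},
\]
where $j\in\{3,6\}$. The basis of $L_d$ is called $h^2,e,z$, so that $K_d\subseteq L_d$. The basis of $N_j$ is called $h^2,V_1,V_2$. The lattices $L_{54}$ and $N_3$ have discriminant $117$, while $L_{60}$ and $N_6$ have discriminant $132$. We check in Section \ref{sub:prim} that all four are primitive whenever they occur as lattices of Hodge classes.

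\begin{itemize}
\item[Step 1:] We attach a pencil of cubics in $\widetilde\cC_d$ to an Ulrich sheaf.
\item[Step 2:] We parametrize $\cF_{N_j^\perp}$ by cubics through two Veronese surfaces. The comparison of lattices in Section \ref{sub:lattices} then makes $\cS_{L_d}/\PGL$ unirational.
\item[Step 3:] We sweep out $\widetilde\cC_d$ by pencils that start on $\cS_{L_d}$ and along which $z$ does not remain a Hodge class.
\end{itemize}

\subsection{Unirationality}

\subsection*{Step 1}

By an \emph{Ulrich sheaf} we always mean a nonzero torsion sheaf $E$ on $X$ that lies in $\cA_X$. Equivalently, the direct image of $E$ under a finite linear projection of its support to $\PP^3$ is a trivial bundle \cite[Proposition 2.1]{ES03}. Hence $E$ is Cohen--Macaulay of dimension $3$, and the kernel, image and cokernel of a map of Ulrich sheaves are Ulrich or zero. We call $E$ \emph{stable} if it has no proper Ulrich subsheaf. Stable sheaves are simple, and every Ulrich sheaf has a filtration with stable factors.

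Let $\Div(E)\in|\cO_X(m)|$ be the support of $E$, counted with multiplicities. Its equation annihilates $E$, and it varies algebraically in flat families. We call $m=m(E)$ the \emph{multiplicity} of $E$.

\begin{lemma}\label{lem:chi}
Two Ulrich sheaves satisfy $\chi(E,E')=e(E)\cdot e(E')-2m(E)m(E')$. In particular, if $E$ is simple, then
\begin{equation}\label{eq:bound}
\ext^1(E,E)=2m(E)^2+2-e(E)^2\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The Hilbert polynomial of $E$ is $3m\binom{k+3}{3}$. It determines the component of $\ch(E)$ in $\QQ[h]$, and we get
\[
\ch(E)=m\gamma+e(E),\qquad \gamma=\frac{3(1-\exp(-h))^2}{1-\exp(-3h)} .
\]
Now $\gamma^\vee\gamma=-h^2+\frac7{12}h^4$ and $\mathrm{td}_2(X)=\frac54h^2$, so $\chi(\gamma,\gamma)=-2$. The second claim follows from (A).
\end{proof}

Suppose that $m(E)=3$ and that $e=e(E)$ is integral. Then $v(E)-e$ is a vector of square $18$ in $A_2$, hence three times a root. Thus $v(E)=3\lambda+e$, where $\lambda\in A_2$ is the root with Chern character $\gamma$.

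We identify a point of $|\cO_X(3)|$ with a pencil of cubics through $X$.

\begin{lemma}\label{lem:pencil}
Let $X\in\cS_{K_d}$, and let $E$ be an Ulrich sheaf with $m(E)=3$ and $e(E)=e$. Then the pencil $\Div(E)$ is contained in $\widetilde\cC_d$.
\end{lemma}

\begin{proof}
Every cubic $X_t$ of the pencil contains $\Div(E)$, so $E$ defines a flat family of sheaves on the smooth members $X_t$. The primitive parts of their second Chern characters are Hodge classes, and they are the parallel transports of $e$.
\end{proof}

The next lemma produces Ulrich sheaves. Two surfaces in $X$ \emph{meet transversely} if at every common point both are smooth and their tangent planes are complementary.

\begin{lemma}\label{lem:cone}
Let $Z_1,Z_2\subseteq X$ be two planes or two Veronese surfaces meeting transversely, and set $r=1$ or $r=2$ accordingly. Every nonzero $g\in H^0(X,\cI_{Z_1\cup Z_2}(2r-1))$ determines an Ulrich sheaf $E_g$, depending algebraically on $g$, with
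\[
\Div(E_g)=\{g=0\},\qquad e(E_g)=[Z_1]-[Z_2].
\]
\end{lemma}

\begin{proof}
We have $H^*(\cI_{Z_i}(k))=0$ for $r-3\le k\le r-1$. So $B=\cI_{Z_2}(r)$ lies in $\cA_X$, and by Serre duality so does $A=R\mathcal{H}om(\cI_{Z_1},\cO_X)(1-r)$. Transversality gives $\cI_{Z_1}\otimes^L\cI_{Z_2}=\cI_{Z_1\cup Z_2}$, so $g$ is an element of $\Hom(A,B)$. Let $E_g\in\cA_X$ be its cone.

The cohomology sheaves of $A$ are $\cO_X(1-r)$ in degree $0$ and a line bundle on $Z_1$ in degree $1$. The map induced in degree $0$ is multiplication by $g$, which is injective. Hence $E_g$ is a sheaf, and there is an exact sequence
\[
0\to\cO_X(1-r)\xrightarrow{\ g\ }\cI_{Z_2}(r)\to E_g\to\mathcal H^1(A)\to0 .
\]
Both formulas follow from it.
\end{proof}

\subsection*{Step 2}

A \emph{degenerate Veronese surface} is a union $\Sigma$ of four planes
\[
\Pi_0=\langle a_1,a_2,a_3\rangle,\quad \Pi_1=\langle b_1,a_2,a_3\rangle,\quad
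\Pi_2=\langle a_1,b_2,a_3\rangle,\quad \Pi_3=\langle a_1,a_2,b_3\rangle,
\]
where the six points $a_i,b_i$ span $\PP^5$. Suppose that $\Sigma\subseteq X$. The sequence
\[
0\to\textstyle\bigoplus_{i=1}^3\cO_{\Pi_i}(-1)\to\cO_\Sigma\to\cO_{\Pi_0}\to0
\]
shows that $\Sigma$ is Cohen--Macaulay and that $\cI_\Sigma(2)\in\cA_X$. Two planes in $X$ have intersection number $3$, $-1$, $1$ or $0$ according as they coincide, meet in a line, meet in a point or are disjoint. Hence $[\Sigma]^2=12$.

\begin{proposition}\label{prop:veronese}
Let $j\in\{3,6\}$. Suppose that a smooth cubic $X_0$ contains two degenerate Veronese surfaces $\Sigma_1,\Sigma_2$ that meet transversely in $j$ linearly independent points, and let $N_j=\langle h^2,[\Sigma_1],[\Sigma_2]\rangle$. Then $\cF_{N_j^\perp}$ is unirational.
\end{proposition}

\begin{proof}
By (B), the simple objects $\cI_{\Sigma_i}(2)$ deform over a neighbourhood of $X_0$ in $\cS_{N_j}$. The deformations are torsion free of rank one with determinant $\cO(2)$, so they come from flat deformations of the surfaces $\Sigma_i$. Let $X$ be very general in this neighbourhood. It contains two reduced, nondegenerate Cohen--Macaulay surfaces $V_1,V_2$ of degree $4$, which meet transversely in $j$ independent points.

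The primitive parts of the integral Hodge classes of $X$ form a lattice with Gram matrix
\begin{equation}\label{eq:min}
\frac13\begin{pmatrix}20&3j-16\\3j-16&20\end{pmatrix}.
\end{equation}
This form is reduced, so its minimum is $20/3$. The primitive part of a plane has square $8/3$. Thus $X$ contains no plane, and hence no quadric surface. It follows that $V_i$ is irreducible, and so it is a surface of minimal degree. The cone over a rational normal quartic has embedding dimension $5$, and a smooth quartic scroll in $X$ has square $10$. Therefore $V_i$ is a Veronese surface.

We claim that $h^0(X,\cI_{V_1\cup V_2}(3))\le j-1$. The sheaves $E_g$ of Lemma \ref{lem:cone} have multiplicity $3$, and $e(E_g)^2=24-2j\ge12$. By \eqref{eq:bound} and \eqref{eq:min}, a stable Ulrich sheaf $F$ on $X$ has $e(F)=0$ if $m(F)=1$, and $e(F)^2\le10$ if $m(F)=2$. Hence every $E_g$ is stable. We obtain a morphism from $|\cI_{V_1\cup V_2}(3)|$ to the moduli space of simple sheaves, and it is injective because the supports differ. By (B), (C) and \eqref{eq:bound}, the target is smooth of dimension $2j-4$ and carries a nondegenerate $2$-form. A projective space has no nonzero $2$-form, so its image has dimension at most $j-2$. This proves the claim.

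Fix a Veronese surface $V\subseteq\PP^5$. Let $P$ be the variety of tuples $(p,q,\gamma_1,\gamma_2)$, where $p,q\in V^j$ are tuples of linearly independent points and $\gamma_1,\gamma_2\in\mathrm{GL}(6)$ satisfy $\gamma_1(p_i)=\gamma_2(q_i)$ for all $i$. These are $5j$ independent linear conditions on $\gamma_2$, so $P$ is irreducible and rational. On the open set where $\gamma_1V\cap\gamma_2V$ consists of $j$ reduced points, the cubics through both surfaces form a vector space of dimension at least $56-(28+28-j)=j$. Let $P^\circ$ be the open subset where equality holds. By the claim, the pair $(V_1,V_2)$ comes from $P^\circ$.

The incidence variety
\[
\{(p,q,\gamma_1,\gamma_2,X'):\ \gamma_1V\cup\gamma_2V\subseteq X'\}\subseteq P^\circ\times\PP^{55}
\]
is the projectivization of a vector bundle on $P^\circ$, so it is rational. Its open subset of smooth cubics maps to $\cS_{N_j}$, and the image contains the very general point near $X_0$. It therefore dominates $\cF_{N_j^\perp}$.
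\end{proof}

\subsection*{Step 3}

For $X=\{f=0\}\in\cS_{L_d}$, let $\xi_X$ be a linear form on $H^0(X,\cO_X(3))$ whose kernel consists of the cubics $g$ such that $z$ remains a Hodge class to first order along $f+tg$.

\begin{proposition}\label{prop:criterion}
Let $\cG$ be an irreducible $\PGL$-invariant variety of pairs $(X,g)$, with $X\in\cS_{L_d}$ and $g\in|\cO_X(3)|$, that dominates $\cS_{L_d}$. Assume that
\begin{enumerate}[(i)]
\item the general pencil in $\cG$ is contained in $\widetilde\cC_d$;
\item $\xi_X(g)\ne0$ for general $(X,g)\in\cG$;
\item $\cG/\PGL$ is unirational.
\end{enumerate}
Then $\cC_d$ is unirational.
\end{proposition}

\begin{proof}
Let $I$ be the variety of triples $(X,g,X')$, where $X'$ belongs to the pencil $(X,g)\in\cG$. It is a $\PP^1$-bundle over $\cG$ with the invariant section $X'=X$. The action on $\cG$ is generically free, so $I/\PGL$ is birational to $\cG/\PGL\times\PP^1$, which is unirational.

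By (i), the projection to $X'$ maps $I$ to $\widetilde\cC_d$. The closure of the image is irreducible and contains the closure $D$ of the image of $\cS_{L_d}$, which has dimension $53$. By (ii), the general pencil is not tangent to $D$ at the smooth point $X$, so it is not contained in $D$. Hence the image of $I$ has dimension $54$, and $I/\PGL$ dominates $\cC_d$.
\end{proof}

\subsection{Primitivity}\label{sub:prim}

Let $L$ be one of the four lattices of Section \ref{sub:construction}, embedded in the Hodge classes of a smooth cubic.

Suppose that $L$ is $L_{54}$ or $N_3$, and put $e=V_1-V_2$ in the second case. Then $e^2=18$ and $e\cdot L\subseteq3\ZZ$. The Gram matrix has rank $2$ modulo $3$, so the discriminant group is cyclic of order $9\cdot13$. The only proper integral overlattice is therefore obtained by adding $e/3$. This would be a Hodge class of square $2$ in $H^4_\prim$, which is impossible.

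Suppose that $L$ is $L_{60}$ or $N_6$. The complement $L^0$ of $h^2$ in $L$ has basis $e,z$, respectively $V_1-V_2,\ 3V_1-4h^2$. Its Gram matrix is
\[
2\begin{pmatrix}10&3\\3&2\end{pmatrix},\qquad\text{respectively}\qquad 2\begin{pmatrix}6&9\\9&30\end{pmatrix}.
\]
The two displayed matrices are even, with determinants $11$ and $99$, both congruent to $3$ modulo $8$. In both cases we get
\begin{equation}\label{eq:2adic}
L^0\otimes\ZZ_2\cong A_2(2)\otimes\ZZ_2 .
\end{equation}
A proper integral overlattice of $L$ has index $2$. As $h^2$ has odd square, it contains $y/2$ for some $y\in L^0\setminus2L^0$. By \eqref{eq:2adic} the square of $y/2$ is odd, whereas $H^4_\prim$ is even. So $L$ is primitive in all cases.

\subsection{Comparison of the lattices}\label{sub:lattices}

\begin{lemma}\label{lem:lattices}
There are isometries $L_{54}^\perp\cong N_3^\perp$ and $L_{60}^\perp\cong N_6^\perp$.
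\end{lemma}

\begin{proof}
All four complements are even of signature $(18,2)$, so it suffices to compare their discriminant forms one prime at a time. Since $H^4_\prim$ is unimodular at $2$, the $2$-part for $L^\perp$ is opposite to that for $L^0$, and \eqref{eq:2adic} applies.

For odd $p$, the $p$-part for $L^\perp$ is opposite to that for $L$. Let $L'\subseteq L$ be a sublattice of rank two whose discriminant $\delta$ is prime to $p$. Then $L\otimes\ZZ_p$ is determined by the discriminant of $L$ and the class of $\delta$ modulo squares. In $N_j$ we take $L'=\langle h^2,V_1\rangle$, with $\delta=20$. In $L_{54}$ we take $\langle h^2,z\rangle$, with $\delta=8$, for $p=3$ and $p=13$. In $L_{60}$ we take $\langle e,z\rangle$, with $\delta=44$, for $p=3$, and $\langle h^2,e\rangle$, with $\delta=60$, for $p=11$. The square classes agree, because
\[
8\cdot20\equiv4\pmod{39},\qquad 44\cdot20\equiv1\pmod3,\qquad 60\cdot20\equiv1\pmod{11}.\qedhere
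\]
\end{proof}

\section{Explicit data}\label{sec:data}

From now on $X_0$ is the Fermat cubic
\[
y_1^3+y_2^3+y_3^3=x_1^3+x_2^3+x_3^3 .
\]
Let $\zeta$ be a primitive cube root of unity. For $a\in(\ZZ/3)^3$ we have the planes
\[
P_a=\{y_i=\zeta^{a_i}x_i\text{ for all }i\},\qquad Q_a=\{y_i=\zeta^{a_i}x_{i+1}\text{ for all }i\},
\]
with indices modulo $3$. If $a$ and $b$ differ in $1$, $2$ or $3$ places, then $P_a\cap P_b$ is a line, a point or empty, and $P_a\cdot P_b$ is $-1$, $1$ or $0$. The planes $P_a$ and $Q_b$ meet if and only if $\sum a_i=\sum b_i$. They then meet in the single point with $x_{i+1}=\zeta^{a_i-b_i}x_i$, which lies on no other plane of the two families. Two planes that meet in a point meet transversely.

\subsection{Two degenerate Veronese surfaces}

We take $\Sigma_1=P_{000}\cup P_{100}\cup P_{010}\cup P_{001}$, and $\Sigma_2$ as in Table \ref{table:veronese}. The plane $\Pi_0$ is listed first.

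\begin{table}[H]
\centering
\begin{tabular}{|c|c|l|}
\hline
$j$ & $\Sigma_2$ & the points of $\Sigma_1\cap\Sigma_2$\\ \hline\hline
$3$ & $P_{222}\cup P_{122}\cup P_{212}\cup P_{221}$ & $P_{100}\cap P_{122},\ P_{010}\cap P_{212},\ P_{001}\cap P_{221}$\\ \hline
$6$ & $Q_{001}\cup Q_{201}\cup Q_{021}\cup Q_{000}$ & $P_{000}\cap Q_{201},\ P_{000}\cap Q_{021},\ P_{000}\cap Q_{000},$\\
 & & $P_{100}\cap Q_{001},\ P_{010}\cap Q_{001},\ P_{001}\cap Q_{001}$\\ \hline
\end{tabular}
\caption{Configurations for Proposition \ref{prop:veronese}}
\label{table:veronese}
\end{table}

Each listed point lies on exactly one plane of each surface, so the surfaces meet transversely. For $j=3$ the only nonzero coordinates of the $i$-th point are $x_i,y_i$, so the points are independent. For $j=6$ the two triples lie in the disjoint planes $P_{000}$ and $Q_{001}$. In both triples the $x$-coordinates are $(1,\zeta,\zeta)$, $(1,1,\zeta)$ and $(1,1,1)$, so the six points are independent.

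Proposition \ref{prop:veronese} thus applies for $j=3$ and $j=6$.

\subsection{Ulrich sheaves on three hyperplane sections}

Put $u_i=y_i-x_i$ and $g_0=u_1u_2u_3$. In Table \ref{table:ulrich}, the class $e_i$ is the difference of two planes that meet in a point and span the hyperplane $u_i=0$.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $e_1$ & $e_2$ & $e_3$ & $z$\\ \hline\hline
$54$ & $P_{011}-P_{020}$ & $P_{101}-P_{002}$ & $P_{110}-P_{200}$ & $P_{111}$\\ \hline
$60$ & $P_{011}-P_{022}$ & $P_{101}-P_{000}$ & $P_{110}-P_{220}$ & $P_{122}-P_{220}$\\ \hline
\end{tabular}
\caption{Hodge classes on the Fermat cubic}
\label{table:ulrich}
\end{table}

In both rows $e_i^2=4$ and $e_1\cdot e_2=e_2\cdot e_3=1$. For $d=54$ we have $e_1\cdot e_3=1$ and $z\cdot e_i=-1$. For $d=60$ we have $e_1\cdot e_3=2$ and $z\cdot e_i=2$. With $e=e_1+e_2+e_3$, the classes $h^2,e,z$ therefore span $L_d$. We define $\cS_{K_d}$ and $\cS_{L_d}$ by these markings of $X_0$. The map $\cS_{L_d}\to\cS_{K_d}$ is locally the inclusion of a smooth divisor. Proposition \ref{prop:veronese}, Lemma \ref{lem:lattices} and \eqref{eq:torelli} give the following.

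\begin{lemma}\label{lem:divisor}
For $d\in\{54,60\}$ the variety $\cS_{L_d}/\PGL$ is unirational.\qed
\end{lemma}

\begin{lemma}\label{lem:fermat}
For $d\in\{54,60\}$ there is a simple Ulrich sheaf $E_0$ on $X_0$ with $e(E_0)=e$ and $\Div(E_0)=\{g_0=0\}$. Moreover $\xi_{X_0}(g_0)\neq0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:cone} gives Ulrich sheaves $E_1,E_2,E_3$ of multiplicity one with $e(E_i)=e_i$, supported on $\{u_i=0\}$. They are stable and pairwise non-isomorphic. By (A) and Lemma \ref{lem:chi}, we have $\ext^1(E_2,E_i)=2-e_2\cdot e_i=1$ for $i=1,3$. Choose an extension
\[
0\to E_1\oplus E_3\to E_0\to E_2\to0
\]
whose two components are nonzero. An endomorphism of $E_0$ preserves $E_1$ and $E_3$, and it acts on all three factors by the same scalar. Since $\Hom(E_2,E_1\oplus E_3)=0$, it is that scalar. So $E_0$ is simple.

Let $P=\{l_1=l_2=l_3=0\}$ be a plane in a smooth cubic $\sum l_iq_i=0$. It deforms to first order in the direction $g$ if and only if $g$ lies in the ideal $(l_1,l_2,l_3,q_1,q_2,q_3)$. This complete intersection has socle degree $3$, so such $g$ form a hyperplane, which must be the tangent space to the Hodge locus of $[P]$. For $P=P_a$ the quotient ring is $\CC[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$, and $g_0$ maps to $\prod_i(\zeta^{a_i}-1)x_i$. Hence $[P_a]$ remains a Hodge class to first order along $g_0$ exactly when some $a_i$ is zero. This holds for $P_{220}$ and fails for $P_{111}$ and $P_{122}$.
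\end{proof}

Put $v=v(E_0)=3\lambda+e$. Let $\cU\to\cS_{K_d}$ be the connected component through $E_0$ of the relative moduli space of simple Ulrich sheaves. Being a torsion sheaf is an open condition in $\cA_X$. So by (B) and \eqref{eq:bound}, the algebraic space $\cU$ is smooth over $\cS_{K_d}$, of relative dimension $20-d/3$. In particular it is irreducible and dominates $\cS_{K_d}$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=60$]
Let $X\in\cS_{K_{60}}$ be very general. Every sheaf $F$ on $X$ has $e(F)\in\ZZ e$. If $F$ is a stable Ulrich sheaf with $m(F)\le2$, then \eqref{eq:bound} forces $e(F)=0$. Hence every Ulrich sheaf of class $v$ is stable. Two such sheaves have $\chi=2$, so by (A) there is a nonzero map between them, and they are isomorphic.

The \'etale morphism $\cU\to\cS_{K_{60}}$ is therefore birational, and $X\mapsto\Div(E)$ is an equivariant rational map $\nu$ on $\cS_{K_{60}}$. It is regular at $X_0$, with value $g_0$. Let $\cG$ be the graph of its restriction to $\cS_{L_{60}}$. The three conditions of Proposition \ref{prop:criterion} hold by Lemmas \ref{lem:pencil}, \ref{lem:fermat} and \ref{lem:divisor}.
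\end{proof}

\section{Construction of pencils from K3 surfaces}\label{sec:K3}

Now let $d=54$, and write $\cS=\cS_{K_{54}}$ and $L=L_{54}$. The class $v=3\lambda+e$ is primitive and isotropic, so $v^\perp/\ZZ v$ is a variation of Hodge structure on the K3 lattice. A generator of $\lambda^\perp\cap A_2$ gives an invariant Hodge class $\theta$ of square $6$ in it. We obtain a $\PGL$-invariant period map from $\cS$ to the moduli space of quasi-polarized K3 surfaces of degree $6$.

Let $\cS^\circ\subseteq\cS$ be the open subset where $\theta$ is ample and the polarized surface has no nontrivial automorphism. Let $\cM\to\cS^\circ$ be the pullback of the universal K3 surface. We will choose our pencils on a rational curve in the fibres of $\cM$ over $\cS_L$.

We need the following results on the stability conditions constructed in \cite{BLMS23} and their deformations; see \cite[Theorems 29.2 and 29.4, and Section 33]{BLM21}. For a $v$-generic stability condition $\sigma$ on $\cA_X$, the moduli space $M$ of $\sigma$-stable objects of class $v$ is a projective K3 surface. The twisted universal object induces a Hodge isometry $v^\perp/\ZZ v\cong H^2(M,\ZZ)$ and an equivalence $\Phi\colon D^b(M,\alpha)\to\cA_X$, for a Brauer class $\alpha$. Over a dense open subset of $\cS$ these surfaces form a smooth projective family, which is open in the relative moduli space of simple objects. By the Torelli theorem for K3 surfaces, this family is generically $\cM$.

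The next argument is due to Huybrechts, Macr\`i and Stellari \cite{HMS08}.

\begin{lemma}\label{lem:stable}
If $X\in\cS$ is very general, then every simple object of class $v$ is $\sigma$-stable, and $\Pic(M)=\ZZ\theta$.
\end{lemma}

\begin{proof}
The Hodge classes in the Mukai lattice form $A_2\oplus\langle-18\rangle$. So $\Pic(M)$ has rank one, and it is generated by $\theta$ because $6$ is squarefree. The lattice $A_2\oplus\langle-18\rangle$ does not represent $-2$ modulo $3$, so every stable object has a class of non-negative square. A semistable object $E$ whose stable factors are all isomorphic thus has $\ext^1(E,E)=v(E)^2+2\dim\Hom(E,E)\ge2$.

Any other nonzero object $E$ fits in a triangle $E'\to E\to E''$ with $\Hom(E',E'')=0$, where $E'$ and $E''$ are nonzero and have fewer stable factors. Mukai's lemma \cite[Lemma 2.5]{BB17} gives
\[
\ext^1(E,E)\ge\ext^1(E',E')+\ext^1(E'',E''),
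\]
so $\ext^1(E,E)\ge4$ by induction. A simple object of class $v$ has $\ext^1=2$. It is therefore of the first kind, and it is stable because $v$ is primitive.
\end{proof}

Consequently there is a birational map $\cU\dashrightarrow\cM$ over $\cS$. The assignment $E\mapsto\Div(E)$ becomes an equivariant rational map $\nu$ from $\cM$ to the projective bundle with fibres $|\cO_X(3)|$. By Lemma \ref{lem:pencil}, every pencil in the closure of its image is contained in $\widetilde\cC_{54}$.

\begin{lemma}\label{lem:degree}
On a very general fibre $M$ of $\cM$, the map $\nu$ is given by a linear subsystem of $|\theta|$.
\end{lemma}

\begin{proof}
The map is given by a subsystem of $|a\theta|$ without fixed curves, and we must show that $a\le1$. Let $M^\circ\subseteq M$ be the dense open set of Ulrich sheaves. For a general point $p\in X$, let $D_p\in|a\theta|$ be the pullback of the hyperplane of cubics through $p$. No component of $D_p$ lies in $M\setminus M^\circ$. The general $\Div(E)$ is reduced, because $\Div(E_0)$ is. Hence the incidence divisor in $X\times M$ is reduced, and so is its general fibre $D_p$.

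Let $G_p\in\cA_X$ be the left mutation of $\cO_p$ through $\cO_X(3)$, $\cO_X(2)$ and $\cO_X(1)$, so that $\Ext^*(G_p,E)=\Ext^*(\cO_p,E)$ for all $E\in\cA_X$. The ideal of $p$ has $5$ linear generators and $10$ linear syzygies. Thus $G_p$ is an iterated extension of
\[
\cO_p,\qquad\cO_X(3)[1],\qquad\cO_X(2)^{\oplus5}[2],\qquad\cO_X(1)^{\oplus10}[3].
\]
Since $\Ext^*(\cO_p,\cO_X)$ is one-dimensional and sits in degree $4$, we find
\begin{equation}\label{eq:14}
\ext^1(G_p,G_p)=\ext^1(\cO_p,G_p)\le4+10=14 .
\end{equation}

Put $R=\Phi^{-1}(G_p)$. For $[E]\in M^\circ$ we have $\Ext^*(R,\cO_{[E]})=\Ext^*(\cO_p,E)$. As $E$ is Cohen--Macaulay of dimension $3$, this is nonzero exactly when $p\in\Div(E)$, and then it sits in degrees $3$ and $4$. So all cohomology sheaves of $R$ are torsion. Over $M^\circ$, the object $R$ is locally a generically exact complex of two vector bundles in fixed degrees. Hence a single cohomology sheaf $H$ of $R$ has support containing $D_p$, and Riemann--Roch gives $\ext^1(H,H)\ge6a^2+2$.

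On a smooth surface, the term $\Ext^1(H,H)$ survives in the spectral sequence that computes $\Ext^*(R,R)$ from the cohomology sheaves of $R$; compare \cite[Section 2]{BM01}. Now \eqref{eq:14} gives $6a^2+2\le14$, so $a\le1$.
\end{proof}

Let $k$ be the function field of $\cS_L/\PGL$.

\begin{lemma}\label{lem:curve}
The general point of $\cS_L$ maps into $\cS^\circ$. The resulting polarized K3 surface $(M_k,\theta)$ over $k$ contains a curve $C\cong\PP^1_k$ with $\theta\cdot C=14$.
\end{lemma}

\begin{proof}
Let $X\in\cS_L$ be very general, and let $(M,\theta)$ be the corresponding quasi-polarized K3 surface. The Hodge classes in the Mukai lattice of $X$ form a lattice $N$ of rank $4$. Its orthogonal complement is $L^\perp(-1)$, so its discriminant has absolute value $117$. The projection of an element of $N$ to $H^4_\prim\otimes\QQ$ is the primitive part of an element of $L$. Since $e\cdot L=3\ZZ$ and $\lambda\cdot A_2=\ZZ$, we get $v\cdot N=3\ZZ$. Hence $\Pic(M)$ has rank $2$ and discriminant $-117/9=-13$.

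There is only one such even lattice. It has a basis $A,C_1$ with $A^2=2$, $A\cdot C_1=3$ and $C_1^2=-2$, and we may take $A$ nef. Put $C_2=3A-C_1$, so that $C_2^2=-2$ and $C_1\cdot C_2=11$. A class $D=aA+bC_1$ of degree $n=A\cdot D$ satisfies
\[
2D^2=n^2-13b^2,\qquad 2D\cdot C_1=3n-13b,\qquad 2D\cdot C_2=3n+13b .
\]
Every root has $|n|\ge3$. So $A$ is ample, and $C_1,C_2$ are classes of smooth rational curves. If $D$ is nef of square $6$, then $13|b|\le3n$. This gives $12\ge\frac4{13}n^2$, and so $(n,b)=(5,\pm1)$. After renumbering,
\[
\theta=A+C_1,\qquad\theta\cdot C_1=1,\qquad\theta\cdot C_2=14 .
\]
The curves $C_1,C_2$ span the cone of curves, so $\theta$ is ample.

An automorphism preserving $\theta$ preserves both curves, so it acts trivially on $\Pic(M)$. On the transcendental lattice it acts by $\pm1$, because the period is very general. The sign $-1$ is excluded by the discriminant group $\ZZ/13$. So the automorphism is trivial, and $X$ maps into $\cS^\circ$.

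Likewise the Galois group of $k$ preserves $\theta$, so both curves are defined over $k$. The genus zero curve $C=C_2$ carries the divisor $C_1|_{C_2}$ of odd degree $11$. Hence $C\cong\PP^1_k$.
\end{proof}

The map $\nu$ is defined at the general point of the divisor $\cM|_{\cS_L}$. We have identified $\cU$ with $\cM$ only over a dense open subset of $\cS$, so we must still compare them along $\cS_L$.

\begin{lemma}\label{lem:transverse}
For general $X\in\cS_L$, the image of the fibre $\cM_X$ under $\nu$ is not contained in the hyperplane $\xi_X=0$.
\end{lemma}

\begin{proof}
Let $\cU_L$ be the component of $\cU\times_{\cS}\cS_L$ through $E_0$. It is smooth over $\cS_L$, and by Lemma \ref{lem:fermat} we have $\xi_X(\Div(E))\ne0$ at its general point $(X,E)$. Since $\cU$ is smooth and $\cM$ is proper over $\cS^\circ$, the birational map $\varphi\colon\cU\dashrightarrow\cM$ is defined at this point. It suffices to show that $\varphi$ is \'etale there.

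Choose a holomorphic generator $\Omega$ of the Hodge bundle $H^{3,1}$ on a neighbourhood of $X$ in $\cS^\circ$. By (C), it defines a nowhere vanishing relative $2$-form $\omega_\cU$ on $\cU$. The class $\Omega$ also generates the $(2,0)$-part of $v^\perp/\ZZ v$, so it is the period of a nowhere vanishing relative $2$-form $\omega_\cM$ on $\cM$.

On a very general fibre $M$ over $\cS$, the Hodge isometry $v^\perp/\ZZ v\cong H^2(M,\ZZ)$ is induced by the Chern character of the universal object. As $\Omega$ is primitive, the isometry sends it to the class of the form in (C), up to a universal constant. Hence $\varphi^*\omega_\cM$ is a nonzero constant multiple of $\omega_\cU$. By continuity this also holds at $(X,E)$, so the relative Jacobian of $\varphi$ does not vanish there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=54$]
Locally on $\cS^\circ$, near a general point of $\cS_L$, the class $\theta$ is a line bundle on $\cM$. By Lemma \ref{lem:degree}, the map $\nu$ is given by sections of this line bundle. After dividing by a power of a local equation of $\cS_L$, we may assume that they do not all vanish on $\cM|_{\cS_L}$.

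So for general $X\in\cS_L$ the restriction of $\nu$ to $\cM_X$ is given by sections of $\theta$, and $\xi_X\circ\nu$ is a section of $\theta$. It is nonzero by Lemma \ref{lem:transverse}. Its divisor has degree $\theta^2=6$, so it cannot contain the curve $C$ of degree $14$. Thus $\nu$ is defined at the general point of $C$, and $\xi_X\circ\nu$ does not vanish there.

Let $\cG$ be the closure of the union of the images $\nu(C)$, as $X$ varies in $\cS_L$. We have just checked condition (ii) of Proposition \ref{prop:criterion}. Condition (i) holds because $\cG$ lies in the closure of the image of $\nu$. By Lemma \ref{lem:curve}, the quotient $\cG/\PGL$ is dominated by $\cS_L/\PGL\times\PP^1$, which is unirational by Lemma \ref{lem:divisor}. This is condition (iii), and so $\cC_{54}$ is unirational.
\end{proof}

\end{document}
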